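\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\title[Planar duality and Lorenz-like templates]{Planar duality and Lorenz-like templates for geodesic flows on triangle orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\bord}{\partial\Hy}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ut}{\mathrm{T}^1}
\newcommand{\Tpqr}{\mathcal{T}_{p,q,r}}
\newcommand{\Stab}{\operatorname{Stab}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

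\begin{document}

\begin{abstract}
Dehornoy and Pinsky proved that the periodic orbits of the geodesic flow on a hyperbolic sphere with three cone points are carried by an explicit template with two ribbons. We give a simpler proof. Existence and uniqueness of the code of a closed geodesic both follow from the connectedness of a planar graph, and the only exception comes from the periodic orbit of a dual contraction.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the orientation-preserving Fuchsian triangle group of type $(p,q,r)$, where $p,q$ are finite, $r$ may be infinite, and $\frac1p+\frac1q+\frac1r<1$. The orbifold $\Sigma=\Hy/G$ is a sphere with three cone points, the last one being a cusp if $r=\infty$. Its oriented closed geodesics lift to the periodic orbits of the geodesic flow, which are knots in the $3$-manifold~$\ut\Sigma$. For the modular surface, Ghys~\cite{Ghys} identified these knots with the periodic orbits of the Lorenz template~\cite{BW}. Pinsky~\cite{Pinsky} treated the types $(2,q,\infty)$, and Dehornoy~\cite{D1} constructed templates with many ribbons for compact orbifolds. Dehornoy and Pinsky~\cite{DP} then showed that two ribbons suffice for every triangle group. Their theorem underlies the proof that these flows are left-handed~\cite{D2}.

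The goal of this article is to give a simpler proof of that theorem. Up to relabelling the cone points, we are in one of three cases:
\[
r=\infty;\qquad p,q,r>2;\qquad p=2,\ q>2,\ r>4.
\]
We assume this throughout, and write $m=\lfloor r/2\rfloor$ when $r$ is finite.

Let $H^A,H^B,H^C$ be three fibers of the positive Hopf fibration of~$\Sph^3$, and let $D$ be a disc bounded by~$H^C$ that crosses every other fiber once. The manifold $\ut\Sigma$ is obtained by surgery on these three fibers (Proposition~\ref{P:Surgery}). The template~$\Tpqr$ of \cite[Figure~1]{DP} is a Lorenz template lying along~$D$, with untwisted ribbons and negative crossings. Its left ribbon~$a$ encircles~$H^A$ and its right ribbon~$b$ encircles~$H^B$. The codes $u_L,u_R$ of the two sides of~$a$ and $v_L,v_R$ of the two sides of~$b$, called the \emph{kneading sequences}, are given in Table~\ref{Tab:Kneading}. The ribbons contain their left sides but not their right sides when $r$ is finite, and neither side when $r$ is infinite.

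\begin{introtheorem}[{Dehornoy--Pinsky \cite[Theorem A]{DP}}]\label{T:Template}
The periodic orbits of~$\Tpqr$ correspond bijectively to those of the geodesic flow on~$\ut\Sigma$, except that, for $r$ finite, the two orbits with the codes $w_L,w_R$ of Table~\ref{Tab:Exc} correspond to the same orbit of the flow. Every finite collection of periodic orbits of the flow is isotopic to the corresponding collection on the template, with either choice for the exceptional orbit.
\end{introtheorem}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & $u_L$ & $v_R$\\ \hline
$r=\infty$ & $(a^{p-1}b)^\infty$ & $(b^{q-1}a)^\infty$\\ \hline
$p>2$, $r$ odd & $((a^{p-1}b)^{m-1}a^{p-1}b^2)^\infty$ & same, with $(a,p)\leftrightarrow(b,q)$\\
$p>2$, $r$ even & $((a^{p-1}b)^{m-1}a^{p-2}(ba^{p-1})^{m-1}b^2)^\infty$ & same, with $(a,p)\leftrightarrow(b,q)$\\ \hline
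$p=2$, $r$ odd & $((ab)^{m-1}ab^2)^\infty$ & $b^{q-1}((ab^{q-1})^{m-2}ab^{q-2})^\infty$\\
$p=2$, $r$ even & $((ab)^{m-2}ab^2)^\infty$ & $b^{q-1}((ab^{q-1})^{m-2}ab^{q-2})^\infty$
\end{tabular}
\medskip
\caption{\small Kneading sequences. The other two are $v_L=bu_L$ and $u_R=av_R$.}
\label{Tab:Kneading}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & $w_L$ & $w_R$\\ \hline
$p>2$, $r$ odd & $((a^{p-1}b)^{m-1}a^{p-2}b)^\infty$ & same, with $(a,p)\leftrightarrow(b,q)$\\
$p>2$, $r$ even & $((a^{p-1}b)^{m-1}a^{p-2}b(a^{p-1}b)^{m-2}a^{p-2}b)^\infty$ & same, with $(a,p)\leftrightarrow(b,q)$\\ \hline
$p=2$ & $u_L$ & $((ab^{q-1})^{m-2}ab^{q-2})^\infty$
\end{tabular}
\medskip
\caption{\small The two exceptional codes.}
\label{Tab:Exc}
\end{table}

The difficulty lies in the coding. In~\cite{DP}, two arcs of~$\bord$, the \emph{spectacles}, steer paths in a $G$-invariant planar graph towards a given point at infinity. One shows with Busemann functions that these paths converge, obtains bi-infinite paths as limits, and classifies the pairs of paths with common ends by studying the region between them. We keep the graph and the two arcs, but need none of these three steps.

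The main idea is to use the \emph{third} arc, the one that the spectacles leave uncovered. The spectacles are fundamental domains for the rotations of orders $p$ and~$q$, and the third arc turns out to be a fundamental domain for a rotation of order~$r$. So a point at infinity selects one edge at each vertex of the graph, and also one edge in each face. The edges selected by the vertices form a connected graph unless a chain of edges selected by the faces cuts it. Such chains are governed by a contraction of the third arc, and there is only one of them modulo~$G$. This argument (Proposition~\ref{P:Connected}) is the same for all $p,q,r$. It yields existence and uniqueness of the code, and also expansivity. What remains is to compute the two tables. The outcome is the following statement, whose terms are defined in Section~\ref{S:Arcs}.

\begin{introtheorem}\label{T:Coding}
There is a point $c\in\bord$ whose Lorenz map~$f$ is expansive and has the kneading sequences of Table~\ref{Tab:Kneading}. Every periodic point of~$f$ is a hyperbolic fixed point of~$G$, apart from those in the $f$-orbit of~$c$ when $r=\infty$. Every $G$-orbit of hyperbolic fixed points contains exactly one periodic orbit of~$f$, except that for $r$ finite one of them contains exactly two, with codes $w_L$ and~$w_R$.
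\end{introtheorem}

Several ingredients are borrowed. The passage from the coding to the template, and the isotopy, are those of~\cite{DP}; we include proofs so as to use no result from that paper. Comparing two orbits by following them around a relation of the group goes back to the orbit equivalence theorem of Bowen and Series \cite[Lemma~2.4]{BS}, and reappears in the cycle property of Katok and Ugarcovici~\cite{KU}. The way periodic points are deduced from orbit equivalence is also known; see~\cite{SY}, which credits Morita and Pit. Matching the edges of a planar graph with its vertices and faces, so as to obtain two dual forests, is the idea of Temperley's bijection~\cite{KPW}.

The article is organized as follows. Section~\ref{S:Topology} gives the surgery presentation of~$\ut\Sigma$. Theorem~\ref{T:Coding} is proved in Section~\ref{S:Coding} and Theorem~\ref{T:Template} in Section~\ref{S:Template}. Section~\ref{S:Remarks} contains a remark and a question.

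We fix a triangle $ABC$ with angles $\pi/p,\pi/q,\pi/r$, drawn with $A$ on the left, $B$ on the right, and $C$ above the line~$(AB)$. Let $C'$ be the mirror image of~$C$ in this line. The group $G$ is generated by the counterclockwise rotation~$a$ of angle $2\pi/p$ about~$A$ and the clockwise rotation~$b$ of angle $2\pi/q$ about~$B$. Both send $C'$ to~$C$. For $r$ finite,
\[
\rho=ba^{-1}\qquad\text{and}\qquad\tau=a^{-1}b
\]
are the counterclockwise rotations of angle $2\pi/r$ about $C$ and~$C'$. Arcs of~$\bord$ are always read clockwise.

We use the following standard facts~\cite{Beardon}. The stabilizer $\Stab(\xi)\subset G$ of a point $\xi\in\bord$ is trivial or infinite cyclic. Parabolic fixed points exist only for $r=\infty$, and then form the orbit~$GC$. Hyperbolic fixed points form infinitely many $G$-orbits, each of them dense. Sending an oriented axis to its forward end identifies the periodic orbits of the geodesic flow with these $G$-orbits.

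\section{The topology of $\ut\Sigma$}\label{S:Topology}

Let $M$ be the point where the incircle of $ABC$ touches the side~$[AB]$. For $0\le s\le1$, let $a_s$ be the rotation of angle $2\pi s/p$ about~$A$, and $b_s$ the rotation of angle $-2\pi s/q$ about~$B$. The circles through~$M$ centered at $A$ and~$B$ are orthogonal to the incircle, so their arcs between the sides of the triangle stay inside it. Hence the paths $a_sM$ and $b_sM$ project to two simple loops in~$\Sigma$, around the first two cone points. These loops meet only at~$M$, where they have the same unit tangent vector. We call their union the \emph{bouquet}.

Removing small neighborhoods of the three cone points (or cusp) from~$\Sigma$ leaves a pair of pants~$P$ that retracts onto the bouquet. Extend the unit tangent field of the bouquet to a unit vector field~$v$ on~$P$. Denote by $\mu,\lambda$ the meridian and longitude of a component of the Hopf link.

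\begin{proposition}\label{P:Surgery}
The manifold $\ut P$ is the exterior of $H^A\cup H^B\cup H^C$, with fibers corresponding to Hopf fibers and the section~$v$ to the punctured disc~$D$. One obtains $\ut\Sigma$ by Dehn filling along the curves $(n-1)\mu-\lambda$, for $n=p,q,r$ respectively. No filling is made when $n=\infty$.
\end{proposition}

This is called a surgery of index $n-1$ in~\cite{DP}. In Rolfsen's sign convention the coefficient is $1-n$, as in the linking matrix of~\cite{D2}.

\begin{proof}
Both spaces are oriented circle bundles over a pair of pants, equipped with a section, and this identifies them. On each boundary torus let $F$ be the class of the counterclockwise fiber. Travel counterclockwise around the cone point, and let $Z$ be the class of the tangent field of this circle and $V$ the class of~$v$.

The field $v$ has index~$1$ at $A$ and~$B$, hence index~$0$ at~$C$ by the Poincar\'e--Hopf formula. So $Z=V$ at $A$ and~$B$, and $Z=V+F$ at~$C$. In the link exterior we have $F=\mu+\lambda$ on every torus, $V=\mu$ at $A$ and~$B$, and $V=-\lambda$ at~$C$. Thus $Z=\mu$ in all three cases.

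Over a cone point of order~$n$, a meridian disc of the solid torus is the image of a constant vector field on a disc of~$\Hy$. Its boundary goes $n$ times around the cone point and turns once clockwise relative to the tangent field. Its class is therefore $nZ-F=(n-1)\mu-\lambda$.
\end{proof}

\section{Coding of closed geodesics}\label{S:Coding}

Sections~\ref{S:Arcs} and~\ref{S:Duality} contain the general argument. In Section~\ref{S:Choice} we choose the point~$c$, and in Section~\ref{S:Tables} we compute the tables.

\subsection{Three arcs and a Lorenz map}\label{S:Arcs}

For $c\in\bord$ put $R=a^{-1}c$ and $L=b^{-1}c$.

\begin{definition}[see Figure~\ref{F:Arcs}]
For $r$ finite, the point $c$ is \emph{adapted} if it lies strictly above the line~$(AB)$ and the closed arc $[R,L]$ lies strictly below it. The circle is then the disjoint union of
\[
I_a=[L,c),\qquad I_b=[c,R),\qquad K=[R,L).
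\]
For $r=\infty$ the only adapted point is $c=C$. Then $L=R=C'$, and we set $K=\emptyset$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) circle (2);
\draw[dashed] (-2,0)--(2,0);
\draw (-.6,0)--(0,.8)--(.6,0)--(0,-.8)--cycle;
\draw[very thick] (-.6,0)--(.6,0);
\draw[line width=2.2pt] (-65:2) arc (-65:-115:2);
\foreach \t in {90,-65,-115} \fill (\t:2) circle (2.2pt);
\node[above left] at (-.6,0) {$A$};
\node[above right] at (.6,0) {$B$};
\node[above] at (0,.8) {$C$};
\node[below] at (0,-.8) {$C'$};
\node at (90:2.3) {$c$};
\node[right] at (-65:2.25) {$R=a^{-1}c$};
\node[left] at (-115:2.25) {$L=b^{-1}c$};
\node at (-90:2.35) {$K$};
\node at (20:2.35) {$I_b$};
\node at (160:2.35) {$I_a$};
\end{tikzpicture}
\caption{\small The three arcs (schematic). They are fundamental domains for the rotations about $B$, $A$ and $C'$.}
\label{F:Arcs}
\end{figure}

Fix an adapted point. The ends of each arc are related by a rotation: $R=a^{-1}c$, $c=bL$ and $L=\tau^{-1}R$. Hence we have three partitions, the last one for $r$ finite:
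\begin{equation}\label{E:Tilings}
\bord=\bigsqcup_{k=0}^{p-1}a^kI_b=\bigsqcup_{k=0}^{q-1}b^kI_a=\bigsqcup_{k=0}^{r-1}\tau^kK.
\end{equation}
Let $J=I_a\cup I_b$, ordered from $L$ to~$R$. The \emph{Lorenz map} of~$c$ is defined by $f=a^{-1}$ on~$I_a$ and $f=b^{-1}$ on~$I_b$.

The complement of~$I_b$ consists of $a^{p-1}I_b,\dots,aI_b$ in this order, and $I_a$ is a final segment of it. So $f$ moves a point of~$I_a$ clockwise inside~$J$, from one of these arcs to the next, until it reaches~$I_b$. Likewise $f$ moves a point of~$I_b$ counterclockwise inside~$J$ until it reaches~$I_a$. In particular $f(J)\subset J$.

The \emph{code} $w(x)$ of $x\in J$ is the infinite word in $a,b$ that records which arc contains $x,f(x),f^2(x),\dots$. We have just seen that
\begin{equation}\label{E:Blocks}
\begin{aligned}
w(x)&=a^k\,w(a^{-k}x)&&\text{for }x\in I_a\cap a^kI_b,\quad 0<k<p,\\
w(x)&=b^k\,w(b^{-k}x)&&\text{for }x\in I_b\cap b^kI_a,\quad 0<k<q.
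\end{aligned}
\end{equation}
The map $w$ is right-continuous, and non-decreasing for the lexicographic order with $a<b$. We call $f$ \emph{expansive} if $w$ is injective. Writing $w^-(x)$ for the left limit of~$w$ at~$x$, the \emph{kneading sequences} of~$f$ are
\[
u_L=w(L),\qquad v_R=w^-(R),\qquad v_L=w(c)=bu_L,\qquad u_R=w^-(c)=av_R.
\]
For $x$ in the interior of~$J$ we have $w^-(x)=w(x)$, unless the orbit of~$x$ meets~$c$. In that case there is a finite word~$U$ such that
\begin{equation}\label{E:Jump}
w^-(x)=Uu_R\qquad\text{and}\qquad w(x)=Uv_L.
\end{equation}

We recall why the kneading sequences determine the dynamics (compare~\cite{HS}).

\begin{lemma}\label{L:Kneading}
If $f$ is expansive, a word is a code if and only if all its shifts $s$ satisfy $u_L\le s<v_R$.
\end{lemma}

\begin{proof}
The condition is necessary because $w$ is strictly increasing. Suppose that a word~$s$ satisfies it but is not a code, and let $x=\inf\{y: w(y)>s\}$. Then $L<x<R$ and $w^-(x)\le s<w(x)$. By~\eqref{E:Jump}, $s=Us'$ with $av_R\le s'<bu_L$. Deleting the first letter of~$s'$ gives a shift of~$s$ that violates the condition.
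\end{proof}

\subsection{Open and closed edges}\label{S:Duality}

Let $e=[AB]$, and let $\Gamma$ be the connected planar graph formed by the edges~$ge$, $g\in G$. The group acts simply transitively on these edges.

\begin{definition}
Given $\xi\in\bord$, the \emph{position} of the edge~$ge$ is the point $g^{-1}\xi$. The edge is \emph{closed} if its position lies in~$K$. Otherwise it is \emph{open}, and we orient it towards $gA$ or~$gB$ according as its position lies in $I_a$ or~$I_b$. We denote by $\Gamma_\xi$ the graph formed by all the vertices and the open edges.
\end{definition}

Two edges have the same position if and only if they differ by an element of~$\Stab(\xi)$. By the first two partitions in~\eqref{E:Tilings}, \emph{every vertex has exactly one outgoing edge}. So every open edge starts a unique infinite forward path, and any two forward paths in the same component of~$\Gamma_\xi$ eventually merge. By~\eqref{E:Blocks}, the positions along a forward path are the points of an $f$-orbit, taken each time the letter changes.

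Suppose now that $r$ is finite. The faces of~$\Gamma$ are $2r$-gons centered at the points of~$GC$. We say that the face centered at~$gC$ is \emph{above} the edge~$ge$, and that the face centered at~$gC'$ is \emph{below} it. Each face is above $r$ of its edges and below the other~$r$.

For an arc $X\subset\bord$, let $|X|$ and $|X|'$ be the angles under which $X$ is seen from $C$ and from~$C'$, in units of $2\pi/r$. Thus $|K|'=1$ and $|aX|=|bX|=|X|'$. The visual metric from~$C$ is smaller than the one from~$C'$ at all points below the perpendicular bisector $(AB)$ of~$[CC']$. Since $c$ is adapted, there is $\kappa<1$ such that
\begin{equation}\label{E:Contraction}
|X|\le\kappa\,|X|'\qquad\text{for every arc }X\subset[R,L].
\end{equation}
The \emph{dual map} $\psi\colon K\to K$ sends $x$ to the unique point of~$K$ in the set $\langle\tau\rangle a^{-1}x=\langle\tau\rangle b^{-1}x$.

\begin{lemma}\label{L:Faces}
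Every face is below exactly one closed edge, and above at most one. If it is above a closed edge of position~$x$, then the closed edge it is below has position~$\psi(x)$.
\end{lemma}

\begin{proof}
The face centered at $gC=gaC'$ is below the edges $ga\tau^ke$ and above the edges~$g\rho^ke$. With $x=g^{-1}\xi$, their positions are $\tau^{-k}a^{-1}x$ and $\rho^{-k}x$. The arcs $\tau^kK$ partition the circle, and the arcs $\rho^kK$ are disjoint because $|K|<1$.
\end{proof}

We call an adapted point \emph{tame} if $\Lambda=\bigcap_{n\ge0}\psi^n(K)$ is a single periodic orbit of~$\psi$. For $r=\infty$ we put $\Lambda=\emptyset$ and regard $C$ as tame. Here is the key step.

\begin{proposition}\label{P:Connected}
Let $c$ be tame. If $\xi\notin G\Lambda$, the graph $\Gamma_\xi$ is connected. If $\xi\in G\Lambda$, its components form at most two orbits under~$\Stab(\xi)$.
\end{proposition}

\begin{proof}
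For $r=\infty$ no edge is closed, so let $r$ be finite and suppose that $\Gamma_\xi$ is disconnected. Call a closed edge \emph{separating} if its ends lie in different components. Since $\Gamma$ is connected, every component contains an end of a separating edge.

Let $e_0$ be separating, with position~$x_0$. The boundary of the face below~$e_0$ is a cycle, so it contains another closed edge~$e_1$. By Lemma~\ref{L:Faces} it contains no third one, and the position $x_1$ of~$e_1$ satisfies $\psi(x_1)=x_0$. The rest of the cycle is open, so $e_1$ joins the same two components as~$e_0$.

Repeating this gives edges $e_0,e_1,e_2,\dots$, all joining the same two components, whose positions satisfy $\psi(x_{n+1})=x_n$. Hence every $x_n$ lies in~$\Lambda$, and $\xi\in G\Lambda$. Moreover the $x_n$ run through all of~$\Lambda$. Any other separating edge also has its position in~$\Lambda$, so it is the image of some~$e_n$ by an element of~$\Stab(\xi)$. Therefore every component is the image of one of the two components joined by~$e_0$.
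\end{proof}

\begin{proposition}\label{P:Periodic}
Let $c$ be tame.
\begin{enumerate}
\item A $G$-orbit other than $G\Lambda$ contains at most one periodic orbit of~$f$, and exactly one if it consists of hyperbolic fixed points. The orbit $G\Lambda$ contains at most two.
\item The map $f$ is expansive.
\item If $x$ has period~$n$ and $W\in G$ is the product of the first $n$ letters of~$w(x)$, then $W$ is hyperbolic with attracting fixed point~$x$, unless $r=\infty$ and $x\in GC$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The points of $J\cap G\xi$ are the positions of the open edges of~$\Gamma_\xi$. Two edges in the same component have merging forward paths, so the $f$-orbits of their positions meet. Since $\Stab(\xi)$ preserves positions, the upper bounds follow from Proposition~\ref{P:Connected}.

Let $\xi\notin G\Lambda$ be fixed by a hyperbolic element $g\in G$, and let $\gamma=(e_0,e_1,\dots)$ be a forward path in~$\Gamma_\xi$. Then $g\gamma$ is another one, so the two merge: $ge_n=e_{n+k}$ for some~$k$ and all large~$n$. As $g$ fixes no edge, $k\neq0$. So the position of~$e_n$ is a periodic point of~$f$ for large~$n$. Note also that $\gamma$ converges to one of the fixed points of~$g$.

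(2) Otherwise $w$ is constant on an interval. By~\eqref{E:Blocks}, the forward path $\gamma$ starting with~$e$ is then the same for all $\xi$ in this interval. The interval contains infinitely many hyperbolic fixed points $\xi\notin G\Lambda$. By the last remark, each of them is fixed by a nontrivial element of the cyclic group $\Stab(\lim\gamma)$. But such elements have at most two fixed points altogether.

(3) The element $W$ fixes~$x$, and $f^n=W^{-1}$ on a right neighborhood of~$x$. If $W^{-1}$ mapped arbitrarily small right neighborhoods into themselves, $w$ would be constant on one of them, contradicting~(2). So $W\neq1$, and $x$ attracts the points just to its right under~$W$. Thus $W$ is either hyperbolic with attracting point~$x$, or parabolic.
\end{proof}

\subsection{An explicit tame point}\label{S:Choice}

In this section $r$ is finite. Put
\[
\alpha=|I_a|,\qquad\beta=|I_b|,\qquad\alpha'=|I_a|',\qquad\beta'=|I_b|'.
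\]
For an adapted point, $\alpha'+\beta'=r-1<\alpha+\beta$.

\begin{lemma}\label{L:Choice}
If $r$ is odd, there is an adapted point with $\alpha'=\beta'=m$. If $r$ is even, the upper end~$c$ of the line $(CC')$ is adapted. The lower end $\bar c$ then lies in the interior of~$K$ if $p>2$. If $p=2$ it equals~$R$, so that $\beta'=m$ and $\alpha'=m-1$.
\end{lemma}

\begin{proof}
The line $(CC')$ meets $[AB]$ orthogonally at a point~$N$. It splits the angle of the triangle at~$C$ into $\delta_A=\widehat{ACN}$ and $\delta_B=\widehat{NCB}$, with $\delta_A+\delta_B=\pi/r$. Here $\delta_B>0$, and $\delta_A=0$ only if $p=2$.

Let $\theta(x)$ and $\theta'(x)$ be the clockwise angles, in radians, from the upper end of $(CC')$ to~$x$, seen from $C$ and from~$C'$. Since $a^{-1}$ sends the ray $[CA)$ to the ray $[C'A)$, we have
\[
\theta'(R)=\theta(c)+\pi-2\delta_A,\qquad\theta'(L)=\theta'(R)+2\pi/r.
\]
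The part of $\bord$ above $(AB)$ is described by $|\theta'|<\Omega$, or equally by $|\theta|<\pi-\Omega$. Here $\Omega<\pi/2$ is the angle of parallelism, given by $\sin\Omega\,\cosh CN=1$.

For $r$ even, take $\theta(c)=0$. Then $[R,L]$ is the arc $\pi-2\delta_A\le\theta'\le\pi+2\delta_B$. It lies in $\pi/2\le\theta'\le3\pi/2$ because $r\ge4$, and all the assertions follow.

For $r$ odd, we first show that
\begin{equation}\label{E:Omega}
2\Omega<\pi-\pi/r.
\end{equation}
The right triangles $ANC$ and $BNC$ give
\[
\cos\tfrac\pi p+\cos\tfrac\pi q=(\sin\delta_A+\sin\delta_B)\cosh CN\le 2\sin\tfrac\pi{2r}\big/\sin\Omega.
\]
So it suffices that $\cos\frac\pi p+\cos\frac\pi q>2\tan\frac\pi{2r}$. For $r=3$, $r=5$ and $r\ge7$, the left side is at least $\frac{1+\sqrt2}2$, $\frac{\sqrt2}2$ and $\frac12$, while the right side is less than $1.16$, $0.65$ and $0.46$. This proves~\eqref{E:Omega}.

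The function $\theta-\theta'$ takes the values $\pm(\pi-2\Omega)$ at the ends of the upper arc. Since $|\delta_A-\delta_B|\le\pi/r<\pi-2\Omega$, it takes the value $\delta_A-\delta_B$ at some point~$c$ above~$(AB)$. For this point, $[R,L]$ is the arc $|\theta'-\theta'(c)-\pi|\le\pi/r$. Hence $\alpha'=\beta'=m$. The arc lies below~$(AB)$ by~\eqref{E:Omega}, because $|\theta'(c)|<\Omega$.
\end{proof}

From now on $c$ is the point given by Lemma~\ref{L:Choice}. Let $t(x)=|[c,x)|\in[0,r)$. In this coordinate $\rho^{-1}$ is the translation by~$1$ modulo~$r$, and
\[
I_b=[0,\beta),\quad K=[\beta,r-\alpha),\quad bI_a=[0,\alpha'),\quad aK=[0,1),\quad bK=[r-1,r).
\]
In particular
\begin{equation}\label{E:Psi}
a\psi(x)=\rho^kx,\qquad\text{where }k=\lfloor t(x)\rfloor .
\end{equation}

When $p>2$ the situation is \emph{symmetric}. Reflecting the picture and exchanging $(A,a,p)$ with $(B,b,q)$ preserves the conclusions of Lemma~\ref{L:Choice}. This operation exchanges $\alpha,\alpha'$ with $\beta,\beta'$, and $w$ with~$w^-$.

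\begin{lemma}\label{L:Window}
If $p=2$, then $\beta=\alpha'+1$. If $p>2$, then $\alpha,\beta>1$, $\alpha'<\beta$ and $\beta'<\alpha$, so that $\alpha'<t<\alpha'+1$ on~$[R,L]$.
\end{lemma}

\begin{proof}
If $p=2$, the arc $aI_b$ is the complement of~$I_b$, so $\beta=r-\beta'=\alpha'+1$.

Let $p>2$. We claim that $\alpha>1$ implies $\alpha'<\beta$. Indeed $I_a$ then contains $bK$ together with a neighborhood of~$bR$, so $b^{-1}I_a$ contains $K$ and a neighborhood of~$R$. Since $q>2$, the arc $bI_a$ is disjoint from $I_a$ and~$b^{-1}I_a$. So it lies in~$I_b$ and stops short of~$R$, as claimed. Symmetrically, $\beta>1$ implies $\beta'<\alpha$.

If $r$ is even, then $t(\bar c)=m$ and $\bar c\in K$, so $\alpha,\beta\le m$. With $\alpha+\beta>2m-1$ this gives $\alpha,\beta>m-1\ge1$. If $r$ is odd, then $\alpha+\beta>2m$, so by symmetry we may assume $\alpha>m\ge1$. The claim then gives $\beta>\alpha'=m\ge1$. In both cases the two implications apply. Finally $r-\alpha<r-\beta'=\alpha'+1$.
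\end{proof}

\begin{lemma}\label{L:Tame}
The point $c$ is tame. If $p=2$, then $\Lambda=\{R\}$. If $p>2$, then $\Lambda$ lies in the interior of~$K$, and $\lfloor t\rfloor$ takes on its points the value $m$ ($r$ odd) or alternately $m$ and $m-1$ ($r$ even).
\end{lemma}

\begin{proof}
By~\eqref{E:Contraction}, each branch $x\mapsto a^{-1}\rho^kx$ of~\eqref{E:Psi} multiplies the length $|\cdot|'$ of subarcs of $[R,L]$ by at most~$\kappa$.

If $p=2$, then $\beta$ is an integer and $K\subset[\beta,\beta+1)$. So $\psi$ has a single branch, and it fixes~$R$. If $p>2$ and $r$ is odd, then $m<t<m+1$ on~$[R,L]$. So $\psi$ has a single branch, and it maps $[R,L]$ into its interior.

If $p>2$ and $r$ is even, there are two branches, on $K_1=[R,\bar c)$ and $K_2=[\bar c,L)$. The point $a\bar c$ separating $aK_1$ from $aK_2$ has coordinate
\begin{equation}\label{E:Cbar}
t(a\bar c)=|K_1|'=m-\beta'=\alpha'-(m-1).
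\end{equation}
By~\eqref{E:Psi}, $a\psi(K_2)=[0,m-\alpha)$ and $a\psi(K_1)=[\beta-m+1,1)$. Lemma~\ref{L:Window} gives $m-\alpha<t(a\bar c)<\beta-m+1$. So $\psi$ sends $K_2$ into~$K_1$ and $K_1$ into~$K_2$, in both cases away from~$\bar c$. Hence $\psi^2$ contracts $K_2$ into a compact part of its interior, and $\Lambda$ is an orbit of period~$2$.
\end{proof}

\subsection{Kneading sequences and exceptional codes}\label{S:Tables}

The next lemma describes a forward path that runs along a face.

\begin{lemma}\label{L:Run}
Let $r$ be finite.
\begin{enumerate}
\item If $k\ge0$ is an integer and $t(x)+k\le\alpha'$, then $w(x)=(ba^{p-1})^kw(\rho^{-k}x)$. If $t(x)+k=\alpha'$, then $w(x)=(ba^{p-1})^kb\,w(c)$.
\item If $p>2$, $x\in K$ and $k=\lfloor t(x)\rfloor$, then $w(a\psi(x))=(ba^{p-1})^{k-1}ba^{p-2}\,w(ax)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\alpha'<\beta$, the arc $[c,bc]=\{t\le\alpha'\}$ lies in~$I_b$. If $t(x)+1\le\alpha'$, then $x\in bI_a$ and $\rho^{-1}x=ab^{-1}x\in I_b$. So $b^{-1}x\in I_a\cap a^{p-1}I_b$, and \eqref{E:Blocks} gives $w(x)=ba^{p-1}w(\rho^{-1}x)$. Now iterate. In the case of equality, $\rho^{-k}x=bc$.

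(2) By Lemma~\ref{L:Window}, $k\ge1$ and $t(\rho x)=t(x)-1<\alpha'$. So (1) and \eqref{E:Psi} give $w(a\psi(x))=(ba^{p-1})^{k-1}w(\rho x)$, with $\rho x\in bI_a$. Thus $b^{-1}\rho x=a^{p-2}(ax)$ lies in~$I_a$, while $ax\in aK\subset I_b$. We conclude by~\eqref{E:Blocks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Coding}]
Take $c=C$ if $r=\infty$, and the point of Lemma~\ref{L:Choice} otherwise. It is tame, so Proposition~\ref{P:Periodic} applies. It remains to compute $u_L$ and~$v_R$ and, for $r$ finite, to find two distinct periodic orbits in~$G\Lambda$ with codes $w_L$ and~$w_R$. By expansivity, a point with a periodic code is periodic.

\smallskip
\emph{Case $r=\infty$.} Here $L=a^{p-1}c$, so $u_L=a^{p-1}w(c)=a^{p-1}bu_L$ by~\eqref{E:Blocks}. The word $v_R$ is obtained symmetrically. The point $c$ is periodic, and its orbit is the only periodic orbit in~$GC$ by Proposition~\ref{P:Periodic}(1).

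\smallskip
\emph{Case $p>2$, $r$ finite.} If $r$ is odd, Lemma~\ref{L:Run}(1) with $x=c$ and $k=m$ gives $w(c)=(ba^{p-1})^mb\,w(c)$. If $r$ is even, then $c=a\psi(\bar c)$. Applying Lemma~\ref{L:Run}(2) to~$\bar c$, and then Lemma~\ref{L:Run}(1) to~$a\bar c$ with the help of~\eqref{E:Cbar}, we get
\[
w(c)=(ba^{p-1})^{m-1}ba^{p-2}\,(ba^{p-1})^{m-1}b\,w(c).
\]
Since $w(c)=bu_L$, this gives $u_L$ as in Table~\ref{Tab:Kneading}, and $v_R$ follows by symmetry.

Applying Lemma~\ref{L:Run}(2) along the cycle~$\Lambda$, with the values of~$k$ given by Lemma~\ref{L:Tame}, shows that a point of~$a\Lambda$ has code~$bw_L$. The definition of~$\psi$ is symmetric away from the ends of~$K$, so a point $y\in b\Lambda$ satisfies $w^-(y)=aw_R$. This word does not contain~$a^2$, whereas $u_R$ does, so $w(y)=w^-(y)$ by~\eqref{E:Jump}. Finally $w_L$ does not contain~$b^2$. So the two orbits could coincide only if both had code $(ab)^\infty$, which happens only for the excluded triple $(3,3,3)$.

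\smallskip
\emph{Case $p=2$, $r$ finite.} Here $\beta'=m$, and $\alpha'$ is $m$ or $m-1$ according as $r$ is odd or even. Lemma~\ref{L:Run}(1) gives $w(c)=(ba)^{\alpha'}b\,w(c)$, which yields~$u_L$.

Since $[ac,c)=aI_b=K\cup I_a$, we have $\alpha=m-|K|>m-1$. Therefore $\rho^jc\in(L,c]$ for $0\le j<m$, and $\rho^mc=ac=R$. Whenever $x$ and $\rho x$ both lie in~$I_a$, we have $a^{-1}x\in I_b\cap b^{q-1}I_a$, so $w(x)=ab^{q-1}w(\rho x)$. Put $y=a^{-1}\rho^{m-1}c=b^{-1}R$, an interior point of~$J$. Taking left limits gives
\[
u_R=(ab^{q-1})^{m-1}a\,w^-(y),\qquad\text{while}\qquad u_R=av_R=ab\,w^-(y).
\]
Hence $w^-(y)=(b^{q-2}(ab^{q-1})^{m-2}a)^\infty$, which is a shift of~$w_R$, and $v_R=b\,w^-(y)$ is as in Table~\ref{Tab:Kneading}. The word $w^-(y)$ does not contain $(ab^{q-1})^{m-1}$, whereas $u_R$ does. By~\eqref{E:Jump}, the orbit of~$y$ avoids~$c$ and $w(y)=w^-(y)$. So the orbits of $c$ and~$y$ are distinct periodic orbits in $Gc=G\Lambda$, with codes $w_L=u_L$ and~$w_R$.
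\end{proof}

\section{The template $\Tpqr$}\label{S:Template}

We now turn the map~$f$ into a template, following \cite[Section~4]{DP}. Identify $\ut\Hy$ with $\Hy\times\bord$ by sending a vector to its base point and the forward end of its geodesic. The group acts diagonally.

\begin{definition}
Let $\mathcal T\subset\ut\Sigma$ be the image of the two ribbons
\[
\{(a_sM,x): 0\le s\le1,\ x\in I_a\}\quad\text{and}\quad\{(b_sM,x): 0\le s\le 1,\ x\in I_b\},
\]
with the semi-flow that increases~$s$. For $r=\infty$ we omit the sides $x=L$ and $x=c$.
\end{definition}

Since the two loops of the bouquet are simple and meet only at~$M$, the ribbons are embedded and meet only along the branch line $\{M\}\times J$. Modulo~$G$, the end point $(aM,x)$ or $(bM,x)$ of a flow line equals $(M,f(x))$. So $\mathcal T$ is a template with return map~$f$.

\begin{lemma}\label{L:Embedding}
The template $\mathcal T$ is $\Tpqr$, up to isotopy.
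\end{lemma}

\begin{proof}
Its kneading sequences are right by Theorem~\ref{T:Coding}, and they determine its orbits and their order on the branch line by Lemma~\ref{L:Kneading}. It remains to check the embedding.

Trivialize $\ut\Sigma$ over the bouquet by giving $(a_sM,x)$ the fiber coordinate $a_s^{-1}x$, and $(b_sM,x)$ the coordinate~$b_s^{-1}x$. In this trivialization the field~$v$ is constant. Its value lies above~$(AB)$, hence in~$J$. Along a flow line the fiber coordinate moves monotonically from $x$ to~$f(x)$ and stays in~$J$, as we saw in Section~\ref{S:Arcs}. So $\mathcal T$ lies in the product of the bouquet with the interval~$J$. By Proposition~\ref{P:Surgery}, this means that $\mathcal T$ lies in a collar of~$D$ and consists of two bands standing perpendicular to~$D$, over loops that encircle $H^A$ and~$H^B$.

Look at $D$ with the oriented fibers pointing towards us, $H^A$ on the left, and the flow going up through the branch line. As $J$ is ordered clockwise, $I_a$ is nearer to us than~$I_b$. Give both bands a quarter turn about the direction of the flow, so that $I_a$ moves to the left. They become flat untwisted ribbons, and the one arriving from the left passes behind the other. This is the Lorenz template with negative crossings.
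\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Template}]
The periodic orbits of~$\mathcal T$ are those of~$f$, with the orbit of~$c$ removed when $r=\infty$. The periodic orbits of the geodesic flow are the $G$-orbits of hyperbolic fixed points. So Theorem~\ref{T:Coding} gives the correspondence and its exception.

Let $x$ be a hyperbolic fixed point that is periodic for~$f$. The open annulus
\[
N_x=(\Hy\times\{x\})/\Stab(x)
\]
is injectively immersed in~$\ut\Sigma$, and annuli coming from different $G$-orbits are disjoint. The orbit of the geodesic flow associated with~$x$ is the core of~$N_x$, oriented towards~$x$.

The orbit of the template through $(M,x)$ lifts to a path in $\Hy\times\{x\}$, which after one period reaches $(WM,x)$, with $W$ as in Proposition~\ref{P:Periodic}(3). So this orbit is a closed curve in~$N_x$, and it is simple because $\mathcal T$ is embedded. As $W$ is hyperbolic and attracts towards~$x$, the curve is homotopic to a positive multiple of the core. Being simple, it is isotopic to the oriented core, within a compact subannulus.

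For a finite collection of orbits of the flow, these compact annuli are embedded and pairwise disjoint. The isotopies can therefore be performed simultaneously, and they extend to an isotopy of~$\ut\Sigma$.
\end{proof}

\section{Concluding remarks}\label{S:Remarks}

\subsection{Orbit equivalence}
Proposition~\ref{P:Connected} applies to all points of the circle, periodic or not. It shows that two points of $J\setminus G\Lambda$ lie in the same $G$-orbit if and only if their $f$-orbits meet. So $f$ is orbit equivalent to~$G$, in the sense of~\cite{BS}, outside at most one $G$-orbit.

\subsection{Other codings}
The dual map is a piecewise contraction for every adapted point, and Section~\ref{S:Duality} uses nothing about~$c$ beyond tameness. The exception in Theorem~\ref{T:Template} comes from the periodic orbit of this map, which suggests varying~$c$.

\begin{question}
For $r$ finite, which adapted points are tame? Does an adapted point whose dual map has no periodic orbit give a template with no exception?
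\end{question}

\end{document}
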